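\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=.8in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newcommand{\dif}{{\rm d}}
\newcommand{\me}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tube}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\textbf{Inner horizons and unbounded energy growth in regular black holes without spherical symmetry}}
\author{Claude}
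\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A static, spherical regular black hole (RBH) with a point-like center and a non-degenerate event horizon has an inner horizon, which is expected to be unstable when its surface gravity is nonzero. We show that the inner horizon and a linear instability both follow from compactness of the interior. No spatial symmetry, field equation or energy condition is needed. First, every stationary black hole with a compact regular interior and a non-degenerate outer Killing horizon contains a Cauchy horizon. Second, we prove a sharp inequality between the blueshift in a trapped region, its lifetime and its depth, which holds for time-dependent geometries as well. In the stationary case it forces a blueshift that grows on average faster than linearly. Third, the interior energy of every scalar wave that enters with a square-integrable signal and nonzero absorption tends to infinity. This includes inner-extremal and extremal RBHs with horizons of any order of degeneracy. By contrast, the energy stays bounded in a class of single-horizon RBHs whose interior expands without end.
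\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In general relativity, a trapped surface leads to geodesic incompleteness under the hypotheses of Penrose's theorem~\cite{Penrose}. Regular black holes (RBHs) give up some of these hypotheses and replace the singularity by a region of finite curvature. In the models of Bardeen, Dymnikova and Hayward~\cite{Bardeen,Dymnikova,Hayward}, space closes off at a center, so the event horizon encloses a ball of fixed size.

These models have a second horizon, and in spherical symmetry this is known to be unavoidable~\cite{Dymnikova2,Complete}. Lan, Yang, Khlopov and Krasnov~\cite{Lan} recently formulated the obstruction as a horizon-parity theorem: for an analytic, static, spherical metric with a point-like center and a static far region, the metric function changes sign an even number of times. Counting zeros does not extend to rotating geometries, where the norm of the stationary Killing field vanishes on ergosurfaces. Whether rotating RBHs need an inner horizon was recorded as an open question in Ref.~\cite{InnerExtremal}, footnote~1. Results beyond spherical symmetry use axial symmetry together with dynamical input. Ansorg and Hennig~\cite{AnsorgHennig} obtain an inner Cauchy horizon from the Einstein equations, and Ye et al.~\cite{Ye} bound the number of inner Killing horizons from above under energy conditions.

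An inner horizon with surface gravity $\kappa_->0$ blueshifts radiation exponentially. This drives mass inflation~\cite{PoissonIsrael,Ori}, which persists for slowly evolving inner horizons~\cite{NoCauchy}. It also compresses outgoing radiation into an effective shock that is met by observers who fall in late. The shock was described by Marolf and Ori~\cite{MarolfOri}, and for extremal black holes by Marolf~\cite{Marolf}.

Two remedies have been proposed. The first keeps the center and makes the horizon degenerate. Inner-extremal RBHs, with $\kappa_-=0$, avoid mass inflation in null-shell models~\cite{InnerExtremal,Feng} and have rotating versions~\cite{Franzin}. Infinitely degenerate horizons have been put forward as classically stable end states~\cite{Agrawal}. Some amplification is known to survive: Feng et al.~\cite{Feng} find a blueshift growing as $v^{3/2}$ in advanced time at a triple zero, and Ref.~\cite{Semiclassical} finds power-law growth of the renormalized stress tensor. Amplification in transient trapped regions is studied in Refs.~\cite{FrolovZelnikov,Arrechea}. These analyses rely on spherical symmetry or on explicit metrics. The second remedy removes the center, as in black universes~\cite{BronnikovFabris} and in the finite-area cores of Ref.~\cite{Lan}. For the latter, Ref.~\cite{Lan} proves mode stability of the exterior and the absence of a Cauchy horizon on a coordinate patch.

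This raises the question whether rotation, deformation or degeneracy can ever keep perturbations bounded inside a black hole of fixed interior size. We show that for a test scalar field they cannot. Theorem~\ref{thm:inner} extends the parity obstruction to stationary black holes with no spatial symmetry, and so answers the question of Ref.~\cite{InnerExtremal} for compact regular interiors. Theorem~\ref{thm:blue} gives a sharp lower bound on the blueshift that makes no reference to surface gravity. Our main result, Thm.~\ref{thm:growth}, shows that the energy of every absorbed wave with a square-integrable signal diverges. Proposition~\ref{prop:bounded} shows that the second remedy does keep the energy bounded when the interior expands without end.

Section~\ref{sec:horizon} treats the horizon structure and Sec.~\ref{sec:blue} the blueshift. Section~\ref{sec:models} checks the hypotheses on explicit models and shows that the blueshift bound is attained. Section~\ref{sec:stability} studies the wave equation, and Sec.~\ref{sec:conclusion} discusses the scope of the results. The Appendix contains the energy estimate for the expanding interior.

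\section{Horizon structure of stationary regular black holes}
\label{sec:horizon}

We work on $\R\times X$, where $X$ is a three-manifold, with a horizon-penetrating foliation by spacelike slices,
\begin{equation}
\label{eq:metric}
\dif s^2=-N^2\dif t^2+h_{ij}(\dif x^i-W^i\dif t)(\dif x^j-W^j\dif t),\qquad N>0 .
\end{equation}
Spatial norms, distances, the derivative $D$ and the measures $\dif V$, $\dif A$ refer to the Riemannian metric $h$. We write $\xi=\partial_t$, and $n=(\xi+W)/N$ for the future unit normal. A future causal curve, parametrized by $t$, is a locally Lipschitz path $x(t)$ with
\begin{equation}
\label{eq:causal}
|\dot x-W|\le N .
\end{equation}
This is the description of causality as navigation in a wind $W$~\cite{Wind}.

\begin{assumption}[Compact regular interior]
\label{as:compact}
$B\subset X$ is a compact connected domain with smooth nonempty boundary $S$, and $N,W,h$ are of class $C^2$ on a neighborhood of $\R\times B$.
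\end{assumption}

\begin{assumption}[Stationarity]
\label{as:stat}
$N,W,h$ do not depend on $t$. The Killing field $\xi$ may have any causal character.
\end{assumption}

\subsection{Sealed and trapping domains}

\begin{definition}
\label{def:sealed}
Let $\nu$ be the outward unit normal of $S$. On the tube $\tube=\R\times S$ set
\begin{equation}
\label{eq:beta}
\beta=-N-h(W,\nu).
\end{equation}
The domain $B$ is \emph{sealed} if $\beta\ge0$, and \emph{trapping} if $\beta>0$.
\end{definition}

By Eq.~\eqref{eq:causal}, $\beta$ is the smallest inward velocity of a causal curve at $S$. The tube is null where $\beta=0$ and spacelike where $\beta>0$. The region behind a smooth stationary event horizon is sealed, whether or not the horizon is degenerate.

We use two elementary facts. If $B$ is trapping, a defining function of $S$ is strictly monotonic along causal curves near $S$. Hence a causal curve that starts in $B$ lies in $\operatorname{int}B$ at all later times. Also, condition \eqref{eq:causal} is closed and convex in $\dot x$. By the Arzel\`a--Ascoli theorem, any sequence of causal curves in $B$ on a bounded time interval therefore has a subsequence converging uniformly to a causal curve.

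\begin{lemma}[Non-degenerate horizons enclose trapping domains]
\label{lem:collar}
Let Assumps.~\ref{as:compact}--\ref{as:stat} hold with $\beta=0$, and let the metric be smooth near $\tube$. Suppose that $\tube$ is a Killing horizon of a Killing field $\zeta$ commuting with $\xi$, and that on $\tube$ the field $\zeta$ is future directed with $\nabla_\zeta\zeta=\kappa\zeta$, $\kappa>0$. Then removing a thin collar of $S$ from $B$ leaves a trapping domain.
\end{lemma}

\begin{proof}
The function $\sigma=g(\zeta,\zeta)$ is independent of $t$. The map $AY=\nabla_Y\zeta$ is antisymmetric, and $\nabla\sigma=-2A\zeta$. On $\tube$ this gives $\nabla\sigma=-2\kappa\zeta$, so $n(\sigma)>0$. Since $n$ points into $\R\times B$, $\sigma$ is a defining function of $S$ that is positive inside. For any vector $Y$ at a point of $\tube$,
\begin{equation}
Y\big(g(\nabla\sigma,\nabla\sigma)\big)=8\,g\big((\nabla_YA)\zeta+A^2Y,\,\kappa\zeta\big)=8\kappa^3g(Y,\zeta)=-4\kappa^2\,Y(\sigma),
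\end{equation}
where the term with $\nabla_YA$ vanishes by antisymmetry. Thus $g(\nabla\sigma,\nabla\sigma)=-4\kappa^2\sigma+O(\sigma^2)$. For small $\epsilon>0$ the level set $\sigma=\epsilon$ is spacelike and has $n(\sigma)>0$. Every future causal vector therefore crosses it strictly inward.
\end{proof}

\subsection{Compact interiors and the inner-horizon theorem}

\begin{definition}[Core]
\label{def:core}
For a trapping domain, let $K_T$ be the set of endpoints $x(T)$ of causal curves $x:[0,T]\to B$. In the stationary case the \emph{core} is $K=\bigcap_{T>0}K_T$.
\end{definition}

\begin{theorem}[Inner horizon]
\label{thm:inner}
Let Assumps.~\ref{as:compact}--\ref{as:stat} hold and let $B$ be trapping. Then:
\begin{enumerate}
\item[\rm(i)] $K$ is a compact subset of $\operatorname{int}B$ with nonempty interior, and no future causal curve leaves it;
\item[\rm(ii)] the future Cauchy horizon of the spacelike hypersurface $\tube$ is $\R\times\partial K$. It is a nonempty, stationary, achronal Lipschitz hypersurface with compact sections, generated by null geodesics;
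\item[\rm(iii)] if the Euler characteristic $\chi(S)$ is nonzero, then $\xi$ is timelike on a nonempty open subset of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each $K_T$ is compact and lies in $\operatorname{int}B$. It is nonempty because integral curves of $W$ are timelike and stay in $B$. By stationarity $K_T$ decreases with $T$, so $K$ is compact and nonempty. A diagonal argument shows that $x\in K$ iff some causal curve $(-\infty,0]\to B$ ends at $x$. Concatenating curves shows that no future causal curve leaves $K$. For $x\in K$ the nonempty open set $I^+((0,x))$ therefore lies in $\R\times K$, so $K$ has interior points.

(ii) The tube is closed and has no edge. It is acausal, since a causal curve that meets it never returns. No point outside $\R\times B$ lies in its causal future. Now let $x\in B$. A past-inextendible causal curve from $(t,x)$ that misses $\tube$ stays in the compact set $B$ with bounded speed, so it is defined for all earlier times. Conversely, a causal curve $(-\infty,t]\to B$ never touches $S$. Such a curve exists iff $x\in K$. Hence
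\begin{equation}
D^+(\tube)=\R\times(B\setminus K).
\end{equation}
Every point of this set lies in $I^-(D^+(\tube))$, as one sees by following $n$ for a short time. By (i), no point of $\R\times K$ does. Therefore
\begin{equation}
H^+(\tube)=\overline{D^+(\tube)}\setminus I^-(D^+(\tube))=\R\times\partial K .
\end{equation}
It is nonempty because $B$ is connected and $\emptyset\ne K\ne B$. The remaining properties hold for the Cauchy horizon of any closed achronal set without edge~\cite[Secs.~6.3 and 6.5]{HawkingEllis}.

(iii) The field $W$ points strictly inward on $S$, and $\chi(B)=\chi(S)/2\neq0$ because $B$ has odd dimension. By the Poincar\'e--Hopf theorem~\cite{Milnor}, $W$ has a zero. Near it, $g(\xi,\xi)=|W|^2-N^2<0$. The constant paths at these points are causal, so the points belong to $K$.
\end{proof}

\begin{corollary}[No single non-degenerate horizon]
\label{cor:nosingle}
In the setting of Lem.~\ref{lem:collar}, there is a second horizon strictly inside the Killing horizon. If $S$ is a sphere, this inner horizon encloses a region where $\xi$ is timelike, whatever the topology of $B$.
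\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:inner} to the trapping domain of Lem.~\ref{lem:collar}.
\end{proof}

\begin{remark}
Consider a path from the region in (iii) to a far region where $\xi$ is timelike. If $g(\xi,\xi)$ has finitely many zeros on it, the number of sign changes is even. For a radial path in a static spherical metric this is the parity statement of Ref.~\cite{Lan}. In general the sign changes are ergosurfaces, and the horizon is supplied by (ii). We do not claim that it is smooth or a Killing horizon. In two space dimensions, Eskin~\cite{Eskin} has obtained horizons of stationary metrics without symmetry from the Poincar\'e--Bendixson theorem.
\end{remark}

\section{Blueshift and the depth of the interior}
\label{sec:blue}

In this section the metric may depend on time. Let Assump.~\ref{as:compact} hold, and let $B$ be trapping for $0\le t\le T$. For $y\in S$ and $s\in[0,T]$, let $\gamma_{s,y}$ be the affinely parametrized null geodesic that leaves $(s,y)$ with tangent $k=n+\nu$. Although it is aimed outward, it enters $B$ and remains there up to time $T$. Its frequency $-g(k,n)$ equals $1$ at emission. Define
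\begin{equation}
z(s,T)=\max_{y\in S}\big[-g(k,n)\big]_{t=T},\qquad
\beta_*(s)=\min_{y\in S}\beta(s,y),\qquad
d(T)=\dist(K_T,S),
\end{equation}
with the distance taken in the slice $t=T$. The functions $z$ and $\beta_*$ are continuous and positive. We call $z$ the blueshift and $d(T)$ the depth. The depth is at most the largest distance from $S$ to a point of $B$.

\subsection{First variation}

We need the following standard fact; see Ref.~\cite[Ch.~10]{ONeill}.

\begin{lemma}
\label{lem:var}
Let a future null geodesic with tangent $k$ join $a$ to $b$. Let $a(\ell)$ and $b(\ell)$ be curves starting at these points with velocities $Y_a$ and $Y_b$. If $g(k,Y_b)<g(k,Y_a)$, then $b(\ell)\in I^+(a(\ell))$ for all small $\ell>0$.
\end{lemma}

\begin{proof}
Let $Y$ interpolate linearly between $Y_a$ and $Y_b$ in a parallel frame. Then $g(k,\nabla_kY)$ is a negative constant. Take a variation with field $Y$ and the given end curves. The $\ell$-derivative of the squared norm of its tangent at $\ell=0$ is $2g(k,\nabla_kY)<0$, so the varied curves are timelike.
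\end{proof}

\subsection{The blueshift inequality}

Successive wavefronts leave $S$ a distance at least $\beta_*\dif s$ apart, and all of them must fit into the depth $d(T)$. The next theorem makes this precise. Its proof is unaffected by caustics.

\begin{theorem}[Blueshift inequality]
\label{thm:blue}
Let Assump.~\ref{as:compact} hold, and let $B$ be trapping for $0\le t\le T$. Then
\begin{equation}
\label{eq:blue}
\int_0^T\frac{\beta_*(s)}{z(s,T)}\,\dif s\le d(T).
\end{equation}
\end{theorem}

\begin{proof}
For $x\in B$, let $u(x)$ be the smallest $s\in[0,T]$ for which a causal curve $[s,T]\to B$ ends at $x$. By compactness of causal curves, the minimum is attained and $u$ is lower semicontinuous. We have $u=0$ on $K_T$ and $u=T$ on $S$. Put
\begin{equation}
G(s)=\int_s^T\frac{\beta_*(s')}{z(s',T)}\,\dif s' .
\end{equation}
It suffices to prove $G(u(x))\le\dist(x,S)$ for all $x\in B$.

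Suppose this fails. For some $\lambda>1$, the upper semicontinuous function $G\circ u-\lambda\dist(\cdot,S)$ then attains a positive maximum at a point $x$. Necessarily $s:=u(x)<T$ and $x\notin S$. Let $x(\ell)$ be a shortest unit-speed geodesic of the slice from $x$ to $S$, with initial velocity $Y$. Since $\dist(x(\ell),S)=\dist(x,S)-\ell$, maximality gives
\begin{equation}
\label{eq:max}
G\big(u(x(\ell))\big)\le G(s)-\lambda\ell .
\end{equation}

In particular $u(x(\ell))>s$ for $\ell>0$. The point $b=(T,x)$ thus lies in $J^+(\{s\}\times B)$ and is a limit of points outside this set. Hence $b\notin I^+(\{s\}\times B)$, and a causal curve from a point $a=(s,y)$, $y\in B$, to $b$ must be a null geodesic~\cite[Sec.~4.5]{HawkingEllis}. Normalize its initial tangent to $k=n+\hat k$, where $\hat k$ is a spatial unit vector. Lemma~\ref{lem:var} with $b$ fixed shows that $h(\hat k,Y_a)\le0$ for every spatial vector $Y_a$ pointing from $y$ into $B$. This forces $y\in S$ and $\hat k=\nu$. The geodesic is therefore $\gamma_{s,y}$.

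Now take $a(\ell)=(s+\alpha\ell,y)$ and $b(\ell)=(T,x(\ell))$, with $\alpha$ chosen so that
\begin{equation}
1<\frac{\alpha\beta_*(s)}{z(s,T)}<\lambda .
\end{equation}
At $a$ we have $g(k,\xi)=g(n+\nu,Nn-W)=\beta(s,y)$. At $b$ we have $g(k,Y)\le-g(k,n)\le z(s,T)$. Thus $g(k,Y_b)<g(k,Y_a)$, and Lem.~\ref{lem:var} gives $u(x(\ell))\le s+\alpha\ell$ for small $\ell$. Consequently
\begin{equation}
G\big(u(x(\ell))\big)\ge G(s+\alpha\ell)=G(s)-\frac{\alpha\beta_*(s)}{z(s,T)}\,\ell+o(\ell),
\end{equation}
which contradicts Eq.~\eqref{eq:max}.
\end{proof}

\begin{corollary}[Growth of the interior or of the blueshift]
\label{cor:blue}
In the setting of Thm.~\ref{thm:blue}:
\begin{enumerate}
\item[\rm(a)] If $\beta_*\ge\beta_0>0$ on $[0,T]$, the mean blueshift obeys
\begin{equation}
\frac1T\int_0^Tz(s,T)\,\dif s\ge\frac{\beta_0T}{d(T)} .
\end{equation}
\item[\rm(b)] If the metric is stationary, write $z(s,T)=Z(T-s)$. Then
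\begin{equation}
\label{eq:Z}
\int_0^\infty\frac{\dif t}{Z(t)}\le\frac{\dist(K,S)}{\beta_*},
\qquad\text{and}\qquad
\lim_{T\to\infty}\frac1{T^2}\int_0^TZ(t)\,\dif t=\infty .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Combine Eq.~\eqref{eq:blue} with $T^2\le\int z\,\dif s\int z^{-1}\dif s$. (b) Since $K\subset K_T$, we have $d(T)\le\dist(K,S)$, which gives the first statement. The second follows from $(T/2)^2\le\int_{T/2}^TZ\,\dif t\int_{T/2}^TZ^{-1}\dif t$, because the last factor tends to zero.
\end{proof}

Part (a) needs neither an event horizon nor a Cauchy horizon. It applies to a trapped region that forms and later disappears.

\section{Models}
\label{sec:models}

\subsection{Point-like centers}
\label{sec:spherical}

Consider the metrics of Ref.~\cite{Lan},
\begin{equation}
\label{eq:static}
\dif s^2=-f\,\dif t_s^2+f^{-1}\dif r^2+\Sigma^2\dif\Omega^2 ,
\end{equation}
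with $f$ and $\Sigma$ analytic in $r$. Choose a smooth function $\eta(r)>0$ with $f\eta<2$, and set $t=v-\int\eta\,\dif r$, where $v=t_s+\int\dif r/f$. Then
\begin{equation}
\label{eq:sliced}
\dif s^2=-f\,\dif t^2+2(1-f\eta)\,\dif t\,\dif r+\eta(2-f\eta)\,\dif r^2+\Sigma^2\dif\Omega^2 .
\end{equation}
This has the form \eqref{eq:metric}, with $N^{-2}=h_{rr}=\eta(2-f\eta)$ and $W^r=-N^2(1-f\eta)$. On the sphere labeled by $r$,
\begin{equation}
\beta(r)=-N\eta f .
\end{equation}
The domain $B=\{r\le r_1\}$ is thus sealed if $f(r_1)\le0$ and trapping if $f(r_1)<0$.

At a regular point-like center, $\Sigma(0)=\Sigma''(0)=f'(0)=0$ and $f(0)\Sigma'(0)^2=1$~\cite{Lan}. Take $\eta=1/f$ near $r=0$. In Cartesian coordinates one then has $W=0$, $N^2=f$ and
\begin{equation}
h_{ij}=\frac{\Sigma^2}{r^2}\,\delta_{ij}+\Big(\frac1f-\frac{\Sigma^2}{r^2}\Big)\frac{x_ix_j}{r^2}.
\end{equation}
The first non-smooth terms are multiples of $r^3$ and $r\,x_ix_j$, which are $C^2$. Every such RBH therefore obeys Assumps.~\ref{as:compact}--\ref{as:stat}.

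\begin{proposition}[Sharpness]
\label{prop:sharp}
For these metrics, with $f(r_1)<0$, equality holds in Eq.~\eqref{eq:blue} for every $T$. Let $r_-$ be the largest zero of $f$ below $r_1$, and let $j$ be its order. Up to bounded positive factors, $Z(t)$ grows as $\me^{\kappa_-t}$ if $j=1$, and as $t^{j/(j-1)}$ if $j\ge2$.
\end{proposition}

\begin{proof}
Causal curves obey $\dot r\le f/(2-f\eta)$, with equality for outgoing radial rays. Hence the ray $r(t)$ with $r(0)=r_1$ traces the outermost sphere of $K_t$, and $d(T)=\int_0^T\beta(r(t))\,\dif t$. Conservation of $g(k,\xi)$ gives $Z(t)\beta(r(t))=\beta(r_1)$, which proves equality. It also shows that $Z$ is comparable to $1/|f(r(t))|$. Integrating the equation for $r(t)$ shows that $r-r_-$ decays as $\me^{-\kappa_-t}$, $\kappa_-=|f'(r_-)|/2$, for $j=1$, and as $t^{-1/(j-1)}$ for $j\ge2$.
\end{proof}

The case $j=3$ is the rate found in Ref.~\cite{Feng}. Since $j$ can be arbitrarily large, the power $T^2$ in Eq.~\eqref{eq:Z} cannot be raised.

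\subsection{Rotating models}

Replace the mass in the Kerr--Schild form of the Kerr metric on $\R^4$ by a function $M(r)\ge0$ of the spheroidal radius $r\ge0$~\cite{GursesGursey}. Suppose that $M(r)$ is smooth and vanishes to infinite order at $r=0$, as $M_0\me^{-r_0/r}$ does~\cite{Ghosh,SimpsonVisser}. Near the disk $r=0$, all derivatives of $r$ and of the Kerr--Schild null vector are bounded by powers of $1/r$, so the metric is smooth. With $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rM(r)$,
\begin{equation}
g^{tt}=-1-\frac{2rM}{\rho^2},\qquad g^{tr}=\frac{2rM}{\rho^2},\qquad g^{rr}=\frac{\Delta}{\rho^2}.
\end{equation}
The slices are spacelike. Where $\Delta\le0$, the covector $\dif r$ is causal and $n(r)=-Ng^{tr}<0$. The spheroid $\{r\le r_1\}$ is therefore sealed if $\Delta(r_1)\le0$ and trapping if $\Delta(r_1)<0$.

Trapping is an open condition imposed only on $S$. It survives every stationary $C^2$ deformation of $N,W,h$ that is small on $S$, however large or asymmetric the deformation is further inside.

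\subsection{Finite-area cores with endless expansion}
\label{sec:endless}

Among the continuations to $r<0$ listed in Ref.~\cite{Lan} is an endless expansion. We consider metrics \eqref{eq:static} with $f$ smooth and
\begin{equation}
\label{eq:endless}
\Sigma=\sqrt{r^2+\Sigma_0^2},\quad\Sigma_0>0,\qquad
\sup_{r\le r_1}f<0,\qquad
\int_{-\infty}^{r_1}|f'|\,\dif r<\infty .
\end{equation}
The examples of that reference, $f=\tanh(r/2M)$ and $f=f_0+(f_\infty-f_0)\tanh(r/w)$ with $f_0<0<f_\infty$, satisfy these conditions for any $r_1$ behind the horizon. Here $B=\{r\le r_1\}$ is not compact. We take $\eta=-1/f$ on $B$, which gives $\beta=\sqrt{|f|/3}$. The computation in Prop.~\ref{prop:sharp} then shows that $Z$ is bounded and that $d(T)$ grows linearly.

Table~\ref{tab:models} compares the models and anticipates the results of the next section.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
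\hline
Model & Interior & Blueshift $Z(t)$ & Wave energy\\
\hline
simple inner zero & compact, trapping & $\me^{\kappa_-t}$ & diverges\\
inner zero of order $j\ge2$ & compact, trapping & $t^{j/(j-1)}$ & diverges\\
extremal, $f\ge0$ & compact, sealed & -- & diverges\\
rotating or deformed & compact, trapping & $\int\dif t/Z<\infty$ & diverges\\
endless expansion & non-compact & bounded & bounded\\
\hline
\end{tabular}
\caption{The models of Sec.~\ref{sec:models}. The last column refers to Thm.~\ref{thm:growth} and Prop.~\ref{prop:bounded}.}
\label{tab:models}
\end{table}

\section{Stability}
\label{sec:stability}

We now study a test field obeying $\Box\Phi=0$. Solutions may be real or complex, and are taken to be of Sobolev class $H^2$ on $[t_1,t_2]\times B$ for all $t_1<t_2$. Until Sec.~\ref{sec:bounded}, Assumps.~\ref{as:compact}--\ref{as:stat} are in force and $B$ is sealed.

\subsection{Energy, charge and infalling waves}

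With $\Pi=n\Phi$, the wave equation reads
\begin{equation}
\label{eq:wave}
\partial_t\Phi=N\Pi-W\cdot D\Phi,\qquad \partial_t\Pi=\Div(N\,D\Phi-\Pi W).
\end{equation}
The energy and the Klein--Gordon charge in $B$ are
\begin{equation}
E[\Phi](t)=\int_Be\,\dif V,\quad e=\tfrac12\big(|\Pi|^2+|D\Phi|^2\big),\qquad
Q[\Phi](t)=\im\int_B\Phi\,\overline\Pi\,\dif V .
\end{equation}
Here $e$ is the energy density measured by the observers $n$. On $\tube$ define $L=N\nu+(N+\beta)n$. If $\tube$ is null, $L$ is its generator, normalized by $L(t)=1$.

\begin{lemma}[Balance laws]
\label{lem:balance}
There is a constant $c_0\ge0$, depending only on the geometry, such that every solution obeys
\begin{align}
\frac{\dif Q}{\dif t}&=\im\int_S\Phi\,\overline{L\Phi}\,\dif A,\label{eq:Qflux}\\
E(t')&\le\me^{c_0(t-t')}E(t)\qquad\text{for }t'\le t.\label{eq:back}
\end{align}
\end{lemma}

\begin{proof}
Insert Eq.~\eqref{eq:wave} into $\dif Q/\dif t$ and integrate by parts. The volume terms containing $W$ cancel, and the others are real. The boundary term contains $N\nu\Phi-h(W,\nu)\Pi=L\Phi$. This gives Eq.~\eqref{eq:Qflux}. Similarly,
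\begin{multline}
\label{eq:energy}
\partial_te=\Div\big(N\re(\overline\Pi\,D\Phi)-eW\big)+\re(\overline\Pi\,DN\cdot D\Phi)\\
+\tfrac12\big(|D\Phi|^2-|\Pi|^2\big)\Div W-\re\big(D_iW_j\,D^i\overline\Phi\,D^j\Phi\big).
\end{multline}
The last three terms are together bounded in absolute value by $c_0e$. The flux into $B$ has density $N\re(\overline\Pi\,\nu\Phi)+(N+\beta)e\ge\beta e\ge0$. Hence $\dif E/\dif t\ge-c_0E$.
\end{proof}

\begin{definition}[Infalling wave]
\label{def:infalling}
A solution on $\R\times B$ is \emph{infalling} if it vanishes for $t\le0$ and its signal $(\Phi,L\Phi)|_\tube$ is square integrable with respect to $\dif t\,\dif A$. Its \emph{absorption spectrum} is the real integrable function
\begin{equation}
F(\omega)=\im\int_S\widehat\Phi\;\overline{\widehat{L\Phi}}\,\dif A,\qquad
\widehat\Phi(\omega)=\int\Phi(t)\,\me^{i\omega t}\dif t .
\end{equation}
\end{definition}

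A perturbation that starts outside the black hole is infalling if its signal decays as $t^{-p}$ with $p>1/2$. This is much weaker than the Price-law decay~\cite{Price} assumed in studies of mass inflation. The function $F$ is the net charge absorbed per unit frequency.

\subsection{Energy growth in a compact interior}

The mechanism is a counting argument. Time translates of one wave enter the black hole as independent signals, each carrying the same charge. A compact region has only finitely many modes below a given frequency, so most of the translates must occupy modes of high frequency. This is a wave analogue of Liouville's theorem. An indefinite conserved quantity is also the basis of Friedman's ergoregion instability~\cite{Friedman}, proved by Moschidis~\cite{Moschidis}, which concerns a different geometric setting.

Let $\mathcal N(\Lambda)$ be the number of Neumann eigenvalues of $-D^2$ on $B$ that are smaller than $\Lambda^2$. We use Weyl's bound~\cite{Chavel},
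\begin{equation}
\label{eq:weyl}
\mathcal N(\Lambda)\le C_B(1+\Lambda)^3 .
\end{equation}
By the min--max principle, it passes from smooth metrics on $B$ to continuous ones.

\begin{theorem}[Energy growth]
\label{thm:growth}
Let Assumps.~\ref{as:compact}--\ref{as:stat} hold and let $B$ be sealed. Let $\Phi$ be an infalling wave with $F\not\equiv0$. Then
\begin{equation}
\lim_{t\to\infty}E[\Phi](t)=\infty .
\end{equation}
More precisely, there is a constant $C$, depending on $\Phi$ and the geometry, such that for every $\lambda>0$ the set $\{t\ge0:E[\Phi](t)\le\lambda\}$ is covered by at most $C(1+\lambda)^3$ unit intervals. In particular,
\begin{equation}
\label{eq:rate}
\liminf_{T\to\infty}\;T^{-1/3}\cdot\frac1T\int_0^TE[\Phi](t)\,\dif t>0 .
\end{equation}
If $B$ is a ball and $N,W,h$ are spherically symmetric, the exponents $3$ and $1/3$ can both be replaced by $1$.
\end{theorem}

\begin{proof}
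\emph{Step 1: a wave with nonzero total charge.} For $\alpha\in\mathbb C$ and $s\ge0$, the function $\Psi(t)=\Phi(t)+\alpha\Phi(t-s)$ is an infalling wave. By Eq.~\eqref{eq:Qflux} and Plancherel's theorem,
\begin{equation}
q:=\lim_{t\to\infty}Q[\Psi](t)=\int_\R|1+\alpha\me^{i\omega s}|^2F(\omega)\,\frac{\dif\omega}{2\pi}.
\end{equation}
If $q$ vanished for all $\alpha$ and $s$, then $\int\me^{i\omega s}F\,\dif\omega$ would vanish for all $s\ge0$. Since $F$ is real, it would vanish for all $s$, giving $F\equiv0$. We may thus fix $\alpha$ and $s$ with $q\ne0$. Replacing $\Psi$ by $\overline\Psi$ if necessary, we assume $q>0$.

Choose an integer $j_0\ge0$ with $Q[\Psi](t)\ge q/2$ for $t\ge j_0$. By Eq.~\eqref{eq:back}, there is a constant $C_1$ such that
\begin{equation}
\label{eq:compare}
E[\Psi](j)\le C_1E[\Phi](t)\qquad\text{whenever }j\le t\le j+1 .
\end{equation}

\emph{Step 2: two Hermitian forms.} Fix $\mu>0$. Let $I$ be any finite set of integers $j\ge j_0$ with $E[\Psi](j)\le\mu$, and let $J=|I|$. For $c\in\mathbb C^I$ define
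\begin{equation}
\Psi_c(t)=\sum_{j\in I}c_j\Psi(t+j),\qquad \mathcal Q(c)=Q[\Psi_c](0),\qquad\mathcal E(c)=E[\Psi_c](0).
\end{equation}
By stationarity $\Psi_c$ is a solution. The forms $\mathcal Q$ and $\mathcal E$ are Hermitian, and $\mathcal E\ge0$. In the standard basis their traces satisfy
\begin{equation}
\label{eq:traces}
\operatorname{tr}\mathcal Q\ge Jq/2,\qquad\operatorname{tr}\mathcal E\le J\mu .
\end{equation}

\emph{Step 3: the charge is bounded by the signal.} The solution $\Psi_c$ vanishes at early times. Equation~\eqref{eq:Qflux} and Plancherel's theorem give
\begin{equation}
\label{eq:A}
\mathcal Q(c)\le\frac12\int_\R\int_S\big(|\Psi_c|^2+|L\Psi_c|^2\big)\dif A\,\dif t
=\int_0^{2\pi}|\tilde c(\omega)|^2\,w(\omega)\,\frac{\dif\omega}{2\pi},
\end{equation}
where
\begin{equation}
\tilde c(\omega)=\sum_{j\in I}c_j\me^{-i\omega j},\qquad
w(\omega)=\frac12\sum_{l\in\mathbb Z}\int_S\big(|\widehat\Psi|^2+|\widehat{L\Psi}|^2\big)(\omega+2\pi l)\,\dif A .
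\end{equation}
The function $w$ is integrable on $[0,2\pi]$ and does not depend on $I$ or $\mu$. Fix $b>0$ so large that
\begin{equation}
\int_0^{2\pi}(w-b)_+\,\frac{\dif\omega}{2\pi}\le\frac q8 .
\end{equation}

\emph{Step 4: at high frequency the charge is bounded by the energy.} Let $\Lambda=8\mu/q$. Let $V\subset\mathbb C^I$ consist of those $c$ for which $\Psi_c(0)$ is orthogonal in $L^2(B)$ to all Neumann eigenfunctions with eigenvalue below $\Lambda^2$. Its codimension $p$ is at most $\mathcal N(\Lambda)$. The form domain of the Neumann Laplacian is all of $H^1(B)$, so no boundary condition on $\Psi_c$ is needed to conclude that $\|\Psi_c\|\le\|D\Psi_c\|/\Lambda$ at $t=0$. Therefore
\begin{equation}
\label{eq:B}
\mathcal Q(c)\le\|\Psi_c\|\,\|n\Psi_c\|\le\mathcal E(c)/\Lambda\qquad\text{for }c\in V .
\end{equation}

\emph{Step 5: counting.} Choose an orthonormal basis $c^1,\dots,c^J$ of $\mathbb C^I$ whose last $J-p$ vectors span $V$, and put $P(\omega)=\sum_{i\le p}|\tilde c^{\,i}(\omega)|^2$. Bessel's inequality gives $P\le J$, and Parseval's identity gives $\int_0^{2\pi}P\,\dif\omega/2\pi=p$. Hence $Pw\le bP+J(w-b)_+$. Apply Eq.~\eqref{eq:A} to the first $p$ basis vectors and Eq.~\eqref{eq:B} to the others. With Eq.~\eqref{eq:traces},
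\begin{equation}
\frac{Jq}2\le\sum_{i=1}^J\mathcal Q(c^i)\le bp+\frac{Jq}8+\frac{J\mu}\Lambda=bp+\frac{Jq}4 .
\end{equation}
Thus
\begin{equation}
\label{eq:count}
J\le\frac{4b}q\,\mathcal N(8\mu/q).
\end{equation}
Since $I$ was arbitrary, this bounds the number of all integers $j\ge j_0$ with $E[\Psi](j)\le\mu$.

If $E[\Phi](t)\le\lambda$, then $E[\Psi](\lfloor t\rfloor)\le C_1\lambda$ by Eq.~\eqref{eq:compare}. The covering statement follows from Eqs.~\eqref{eq:weyl} and \eqref{eq:count} with $\mu=C_1\lambda$. Every sublevel set of $E[\Phi]$ in $t\ge0$ is therefore bounded, so $E[\Phi](t)\to\infty$. For large $T$, choose $\lambda$ with $C(1+\lambda)^3=T/2$. Then $E[\Phi]>\lambda$ on at least half of $[0,T]$, which gives Eq.~\eqref{eq:rate}.

\emph{Step 6: spherical symmetry.} Both $F$ and $E$ are sums over spherical harmonics. Choose a component $(l,m)$ with nonzero spectrum and apply the argument to it. Step~4 then involves only eigenfunctions with this $(l,m)$. On a Euclidean unit ball their frequencies are the zeros of the derivative of the spherical Bessel function of order $l$, of which $O(1+\Lambda)$ lie below $\Lambda$. By the min--max principle the same bound holds for $h$, and it replaces Eq.~\eqref{eq:weyl}.
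\end{proof}

At the event horizon of a static or rotating black hole, the condition on $F$ can be dropped.

\begin{corollary}[Every infalling wave is amplified]
\label{cor:every}
Let Assumps.~\ref{as:compact}--\ref{as:stat} hold with $\beta=0$. Suppose that $\tube$ is generated by $\xi$, or by $\xi+\Omega\,\partial_\phi$, where $\Omega$ is constant and $\partial_\phi$ generates an axial symmetry of $N,W,h$ and $B$. Then the conclusions of Thm.~\ref{thm:growth} hold for every nonzero infalling wave, whatever the surface gravities of the horizons.
\end{corollary}

\begin{proof}
For $\beta=0$ the flux density in the proof of Lem.~\ref{lem:balance} equals $\tfrac12(N^{-1}|L\Phi|^2+N|D_S\Phi|^2)$, where $D_S$ is the gradient along $S$. If $\Phi$ vanished on $\tube$, this flux would vanish. Then $\dif E/\dif t\le c_0E$, and hence $\Phi\equiv0$. A nonzero wave therefore has nonzero trace on $\tube$.

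If $L=\xi$, then $F=\omega\int_S|\widehat\Phi|^2\dif A\not\equiv0$. Otherwise, choose an azimuthal component $\Phi_m\propto\me^{im\phi}$ with nonzero trace. It is infalling, has $E[\Phi_m]\le E[\Phi]$, and has spectrum $(\omega-m\Omega)\int_S|\widehat\Phi_m|^2\dif A\not\equiv0$.
\end{proof}

\begin{remark}
\label{rem:meaning}
Since $B$ has finite volume, the maximum of the energy density on a slice also diverges. Any two continuous stationary families of observers differ by a bounded boost on $B$, so all of them measure this divergence. The Killing energy does not detect it, because it degenerates or becomes indefinite where $\xi$ is not timelike. The proof of Thm.~\ref{thm:growth} also applies to $\Box\Phi=U\Phi$ with $U$ real, bounded and stationary, once $\tfrac12|\Phi|^2$ is added to $e$.
\end{remark}

\subsection{Faster growth for generic data}

When $B$ is trapping, the blueshift inequality gives a higher rate for generic finite-energy data. We use Sbierski's theorem on Gaussian beams~\cite{Sbierski} in the following form. Let a smooth globally hyperbolic spacetime be foliated by compact spacelike Cauchy surfaces, let $\gamma$ be a null geodesic, and let $T,\epsilon>0$. Then there is a solution of the wave equation, with data at $t=0$ supported in any prescribed neighborhood of $\gamma$, whose energy with respect to $n$ differs from $-g(\dot\gamma,n)$ by less than $\epsilon$ for $0\le t\le T$.

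\begin{proposition}
\label{prop:generic}
Let Assumps.~\ref{as:compact}--\ref{as:stat} hold with a smooth metric, and let $B$ be trapping. Consider solutions with initial data in $H^1_0(B)\times L^2(B)$ and no incoming signal, and let $\mathcal A(t)=\sup E(t)/E(0)$. Then $\int_0^\infty\dif t/\mathcal A(t)<\infty$. For a dense $G_\delta$ set of data,
\begin{equation}
\limsup_{t\to\infty}\frac{E(t)}{t\ln t}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
Extend $N,W,h$ smoothly to a closed manifold containing $B$. The resulting spacetime is globally hyperbolic. Solutions with data supported in $B$ remain supported there, and $\mathcal A(t)\le\me^{c_0t}$ by Eq.~\eqref{eq:energy}. The ray $\gamma_{-1,y}$ lies in $\operatorname{int}B$ at $t=0$, with frequency at most $Z(1)$. Applying the beam theorem to it and maximizing over $y$ gives $\mathcal A(t)\ge Z(t+1)/Z(1)$. The first claim now follows from Eq.~\eqref{eq:Z}. Since $\int_2^\infty\dif t/(t\ln t)=\infty$, the ratio $\mathcal A(t)/(t\ln t)$ is unbounded as $t\to\infty$. The second claim is then the Banach--Steinhaus theorem.
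\end{proof}

\subsection{Bounded energy in single-horizon RBHs}
\label{sec:bounded}

Theorem~\ref{thm:growth} fails without compactness. In the expanding interiors of Sec.~\ref{sec:endless}, the same energy is controlled for all time by what has fallen in.

\begin{proposition}[Uniform boundedness]
\label{prop:bounded}
Let the metric \eqref{eq:sliced} satisfy Eq.~\eqref{eq:endless}, with $\eta=-1/f$ on $B=\{r\le r_1\}$. There is a constant $C$ such that every smooth solution on $\R\times B$ that vanishes for $t\le0$ obeys
\begin{equation}
\label{eq:bounded}
E[\Phi](T)\le C\int_0^T\int_S\big(|\Phi|^2+e\big)\dif A\,\dif t\qquad\text{for all }T>0 .
\end{equation}
\end{proposition}

The proof is given in App.~\ref{app:bounded}.

\begin{remark}
Reference~\cite{Lan} leaves open the scalar mode stability of the model $f=(1-r^3)/(1+r^3)$, $\Sigma=r$, whose horizon is cosmological. The standard positivity argument settles it when applied to $\Phi=R(r)Y_{lm}\me^{-i\omega t}$ before rescaling by $\Sigma$. Suppose that $\im\omega>0$, that $R$ is regular at the center, and that $R\sim\me^{i\omega r_*}$ at the horizon, where $r_*=\int\dif r/f\to+\infty$. Multiply the radial equation by $r^2\overline R/f$ and integrate. The boundary terms vanish, leaving
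\begin{equation}
\omega^2\int_0^1\frac{r^2|R|^2}{f}\,\dif r=\int_0^1\big(r^2f|R'|^2+l(l+1)|R|^2\big)\dif r\ge0 .
\end{equation}
For $R\not\equiv0$ this makes $\omega$ real, a contradiction. There is no growing mode.
\end{remark}

\section{Conclusion and discussion}
\label{sec:conclusion}

The parity obstruction of Ref.~\cite{Lan} is the spherical case of a statement about compact interiors. If a stationary black hole with a non-degenerate Killing horizon encloses a compact regular region, that region contains a Cauchy horizon. Rotation, deformation and interior topology do not change this.

Making the horizons degenerate slows the amplification of perturbations but does not stop it. In a stationary trapping domain the blueshift is on average faster than linear, and the inequality behind this statement is saturated in spherical symmetry. In any compact sealed domain, the energy of an absorbed scalar wave tends to infinity. This covers inner-extremal RBHs and the extremal single-horizon case allowed by the parity theorem. It also covers infinitely degenerate horizons whenever they enclose a compact regular interior.

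By Cor.~\ref{cor:blue}(a), a region that remains uniformly trapping can have bounded blueshift only if its depth grows at least linearly in time. The Schwarzschild interior is known to grow linearly in volume~\cite{ChristodoulouRovelli}. The single-horizon RBHs with endless expansion retain such growth without the singularity, and Prop.~\ref{prop:bounded} shows that scalar waves in them have bounded energy.

These results have definite limits. They concern test fields and say nothing about the Misner--Sharp mass or the curvature after backreaction. They are therefore compatible with the bounded mass found in Refs.~\cite{InnerExtremal,Feng}, and with the behavior of derivatives on the horizon found in Ref.~\cite{Agrawal}. We assumed a $C^2$ metric and a spacelike foliation through the interior. This excludes rotating models that are less regular at the ring or that continue through it to another asymptotic region. Square integrability of the signal is a hypothesis on the exterior evolution. Finally, we do not know whether the exponent $1/3$ in Eq.~\eqref{eq:rate} is optimal. The main open question is whether backreaction turns a compact interior into a growing one, produces a singularity, or removes the trapped region.

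\appendix

\section{Energy estimate for the expanding interior: Derivation details}
\label{app:bounded}

We prove Prop.~\ref{prop:bounded}. Put $\tau=\int_{r_1}^r\dif r/f\ge0$ and $x=t_s$. Then
\begin{equation}
\dif s^2=|f|(-\dif\tau^2+\dif x^2)+\Sigma^2\dif\Omega^2,\qquad t=x+2\tau ,
\end{equation}
and $\tube=\{\tau=0\}$. By finite propagation speed, $\Phi$ is supported in $\{t\ge\tau\}$, so its support in $\{t\le T\}$ is compact. The function $\psi=\Sigma\Phi$ obeys
\begin{equation}
\label{eq:psi}
\psi_{\tau\tau}-\psi_{xx}-\mu\,\Delta_{S^2}\psi=U\psi,\qquad\mu=\frac{|f|}{\Sigma^2},\qquad U=\frac{\Sigma_{\tau\tau}}\Sigma .
\end{equation}

By Eq.~\eqref{eq:endless}, $|f|$ is bounded above and below by positive constants, so $\Sigma$ is comparable to $1+\tau$. Using $\partial_\tau=f\partial_r$,
\begin{equation}
(\ln\mu)_\tau=f'-\frac{2f\Sigma'}\Sigma,\qquad U=\frac{f(f'\Sigma'+f\Sigma'')}\Sigma .
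\end{equation}
For $r<0$ we have $f\Sigma'>0$, and hence $(\ln\mu)_\tau\le|f'|$. Also $(1+\tau)|U|\le C(|f'|+\Sigma'')$ with $\Sigma''=\Sigma_0^2/\Sigma^3$. Therefore
\begin{equation}
\Gamma(\tau):=\tfrac12\big[(\ln\mu)_\tau\big]_++(1+\tau)|U|
\end{equation}
is integrable on $[0,\infty)$.

Fix $T$ and let $\varepsilon=\tfrac12(|\psi_\tau|^2+|\psi_x|^2+\mu|\nabla_{S^2}\psi|^2)$. Let $\|\cdot\|_\tau$ denote the $L^2(\dif x\,\dif\Omega)$ norm on $\{x\le T-2\tau\}$ at fixed $\tau$, and define
\begin{equation}
H(\tau)=\int_{x\le T-2\tau}\varepsilon\,\dif x\,\dif\Omega,\qquad
\mathcal F(\tau)=\int_{x=T-2\tau}\varepsilon\,\dif\Omega,\qquad
\mathcal Y(\tau)=\|\psi\|_0^2+2\sup_{[0,\tau]}H .
\end{equation}
The integration regions shrink as $\tau$ increases. Integrating $\psi_\tau$ thus gives $\|\psi\|_\tau\le(1+\tau)\mathcal Y^{1/2}$. Multiply Eq.~\eqref{eq:psi} by $\overline\psi_\tau$ and integrate. The moving boundary contributes $-2\varepsilon+\re(\overline\psi_\tau\psi_x)\le-\varepsilon$ to $H'$, so
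\begin{equation}
H'+\mathcal F\le\big[(\ln\mu)_\tau\big]_+H+|U|\,\|\psi_\tau\|_\tau\|\psi\|_\tau\le\Gamma\,\mathcal Y .
\end{equation}
It follows that $\mathcal Y(\tau)\le\mathcal Y(0)+2\int_0^\tau\Gamma\mathcal Y\,\dif\tau'$. Gronwall's inequality gives
\begin{equation}
\label{eq:gronwall}
\sup_\tau\mathcal Y+\int_0^\infty\mathcal F\,\dif\tau\le C\,\mathcal Y(0),
\end{equation}
with $C$ independent of $T$.

On the slice $t=T$ we have $\dif V=\sqrt{3|f|}\,\Sigma^2\dif\tau\,\dif\Omega$, and $n$ differs from $|f|^{-1/2}\partial_\tau$ by a fixed boost. Since $|\Sigma_\tau/\Sigma|\le C/(1+\tau)$,
\begin{equation}
E[\Phi](T)\le C\int_{t=T}\Big(\varepsilon+\frac{|\psi|^2}{(1+\tau)^2}\Big)\dif\tau\,\dif\Omega .
\end{equation}
Hardy's inequality along the slice reads
\begin{equation}
\int_0^\infty\frac{|\psi|^2}{(1+\tau)^2}\,\dif\tau\le2|\psi|^2\big|_{\tau=0}+4\int_0^\infty|\psi_\tau-2\psi_x|^2\dif\tau .
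\end{equation}
After integration over the sphere, the last term is at most $C\int\mathcal F\,\dif\tau$. At the corner $\tau=0$, $x=T$ we have $\int|\psi|^2\dif\Omega\le2\|\psi\|_0\|\psi_x\|_0\le\mathcal Y(0)$. Equation~\eqref{eq:gronwall} now gives $E[\Phi](T)\le C\,\mathcal Y(0)$. Finally, $\mathcal Y(0)$ is bounded by a constant times the integral in Eq.~\eqref{eq:bounded}. \qed

\end{document}
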